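# One-Sided Systematic Errors in the Tidal Deformability of Inspiraling Neutron Star Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Templates that omit eccentricity or spin return a biased neutron star tidal deformability $\tilde\Lambda$. This bias has so far been computed numerically, one detector at a time. Here I prove results that hold for *every* noise curve, using the 3.5 post-Newtonian (PN) phase with 6PN tides. If an equal-mass binary has a small eccentricity, prograde spins, or both, then every circular nonspinning best fit that stays within half a cycle of the signal underestimates $\tilde\Lambda$. The proof uses no linearization. The standard linear formula, which ignores the bound $\eta\le1/4$ on the reduced mass ratio, has the opposite sign for these sources. To linear order, the physical bias is the minimum of two linear estimates. For equal masses it is negative for either sign of the spin, and for either sign of an omitted term at $-1$PN order or lower.

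*Introduction.*—Gravitational waves from binary neutron stars constrain dense matter through the reduced tidal deformability $\tilde\Lambda$. Tides first enter the phase at 5PN order, so small errors at lower orders can be mistaken for them. Favata [1] quantified this with the linear formula of Cutler and Vallisneri [2]. For a $(1.4+1.4)M_\odot$ binary in Advanced LIGO, he found that the systematic error in $\tilde\Lambda$ exceeds the statistical error for spins $\chi\gtrsim0.03$ or eccentricities $e_0\gtrsim0.003$ at 10 Hz. Errors from PN truncation were also examined in [3], and errors from spin modeling in [4].

The closest later work is by Cho [5]. For a $(2+1)M_\odot$ binary in Advanced LIGO, he found numerically that neglecting eccentricity raises the recovered $\tilde\Lambda$. He noted that the linear formula ignores the bound $\eta\le1/4$, and he saw the tidal bias begin to fall once the fit reached that bound. Studies with spinning templates [6–8] include examples in which $\tilde\Lambda$ is underestimated [7,8]. The effect of the bound on Fisher estimates is discussed in [9].

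Each of these calculations uses particular sources and noise curves. A sign that holds in general matters because biases of one sign do not average away in a catalog. To my knowledge, no such sign has been proved for eccentricity or spin. I consider the following effects:

(a) *Eccentricity*: The unconstrained linear bias in $\tilde\Lambda$ is positive for every noise curve. For equal masses the physical bias is negative, and it remains so beyond linear order.

(b) *Spin*: For equal masses, prograde spin behaves like eccentricity. Retrograde spin also lowers $\tilde\Lambda$, to linear order.

(c) *Other low-frequency effects*: For equal masses, a small omitted power law at $-1$PN order or lower reduces $\tilde\Lambda$ whatever its sign. Examples are dipole radiation and line-of-sight acceleration.

The tools are classical: Chebyshev systems and their mean-value theorem [10], and estimation on a parameter boundary [11]. I compare waveforms through the function $Q=\omega^2/\dot\omega$, as in [12]. The new step is a comparison at equal $Q$ rather than equal frequency. This removes the total mass and reduces the nonlinear problem to inequalities for the PN series, which are proved in the Appendix.

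*Waveform model.*—I use the stationary-phase waveform $\tilde h\propto f^{-7/6}e^{i\Psi}$ of Eqs. (1)–(4) of [1], with $\delta\tilde\Lambda=0$ and without the test-mass terms. Let $M$ be the total mass, $M_{\rm ch}=\eta^{3/5}M$, $v=(\pi Mf)^{1/3}$ and $D=v\,\partial_v$. Two frequency derivatives remove the coalescence time $t_c$ and phase $\phi_c$:

$$Q\equiv f^2\Psi''=\frac{5}{48\eta v^5}\,G,\qquad G=\tau-\tilde\Lambda\Theta+Y.\tag{1}$$

A term $c_nv^n$ of the PN phase series contributes $(n-5)(n-8)c_nv^n/40$ to $G$. The point-particle [13] and tidal parts are

$$\begin{aligned}\tau={}&1+(2.21131+2.75\eta)v^2-4\pi v^3+(3.01032+5.38591\eta+4.28472\eta^2)v^4\\&-(36.1330-5.10509\eta)v^5\\&+(-0.53818+165.416\eta-2.20067\eta^2+4.93152\eta^3+16.3048\ln4v)v^6\\&-(47.6754+39.3234\eta-15.3849\eta^2)v^7,\\ \Theta={}&\tfrac{39}{8}v^{10}+\tfrac{21805}{640}v^{12}.\end{aligned}\tag{2}$$

Templates have $Y=0$. The signal has $Y=Y_{\rm ecc}+Y_{\rm spin}$, where

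$$\begin{aligned}Y_{\rm ecc}&=-\tfrac{157}{24}e_0^2(v_0/v)^{19/3}\,(P_0+P_2v^2+P_3v^3+P_4v^4),\\ Y_{\rm spin}&=\chi s-\tfrac52(1+C_Q)\chi^2v^4,\qquad s=\tfrac{47}{6}v^3+55.338\,v^5-\tfrac{94\pi}{3}v^6.\end{aligned}\tag{3}$$

Here $v_0$ is the value of $v$ at which $e_0$ is defined. The spin term is for equal masses and equal aligned spins, and $C_Q$ is the spin-induced quadrupole parameter.

True values carry the label T. Throughout I assume these ranges:

- The signal has $2/9\le\eta_{\rm T}\le1/4$, $0<\tilde\Lambda_{\rm T}\le1000$, $e_0\le0.05$ and $v_0\le0.08$. Spin is included only when $\eta_{\rm T}=1/4$, with $0\le\chi\le0.1$ and $0\le C_Q\le9$. Retrograde spin is treated separately in Theorem 2.
- The frequency band is fixed, and on it the signal has $0.06\le v\le0.352$. This is 5–1000 Hz for $M=2.8M_\odot$.
- Templates have $2/9\le\eta\le1/4$, $0\le\tilde\Lambda\le5000$ and $0.91\le M/M_{\rm T}\le1.46$. Their $v$ therefore lies in $I=[0.058,0.4]$.

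In these ranges, Eq. (3) of [1] gives $P_0\in[1,1.02]$, $P_2\in[3.5,3.8]$, $P_3\in[-18.23,-18.22]$ and $P_4\in[5.3,5.9]$.

Define $a=G-DG/5$ and $b=\eta\,\partial_\eta G-DG/5$. Then $DQ=-25a/(48\eta v^5)$, and a template varies at fixed $f$ as

$$dQ=\frac{5}{48\eta v^5}\left(-\tfrac53a\,d\ln M_{\rm ch}+b\,d\ln\eta-\Theta\,d\tilde\Lambda\right).\tag{4}$$

Square brackets denote Wronskians with respect to $D$, so that $[g,h]=gDh-hDg=g^2D(h/g)$. I call a function $X$ *early* if

$$X>0,\qquad -DX\ge2X,\qquad D^2X\ge4X.$$

Every positive combination of powers $v^n$ with $n\le-2$ is early.

**Lemma.** *Let $2/9\le\eta\le1/4$ and $v\in I$.*

*(A) If $Y=0$ and $0\le\tilde\Lambda\le5000$, then $a$, $[a,\Theta]$ and $[a,b]$ are positive.*

*(B) For $e_0>0$, the function $-Y_{\rm ecc}$ is early. Suppose $Y=\epsilon_1Y_{\rm ecc}+\epsilon_2Y_{\rm spin}$ with $\epsilon_i\in[0,1]$, and $0\le\tilde\Lambda\le1000$. Then $a>0$, and $[a,-X]>0$ for every early $X$. If also $\epsilon_1=0$, $\eta=1/4$ and $v\le0.353$, then $[a,s]>0$, and $[a,Y_{\rm spin}]>0$ for $\chi>0$.*

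*(C) If $Y=0$, $0\le\tilde\Lambda\le1000$ and $v\le0.353$, then $[a,b,\Theta]>0$, and $[X,a,b]>0$ for every early $X$. At $\eta=1/4$, also $[a,s,b]>0$.*

The sign of $[a,b]$ is set by the 1.5PN tail term, and a 1PN calculation gives the opposite sign. The two terms balance near $v\approx0.04$, so a lower limit on the band is needed.

*Statistical and systematic errors.*—Let $w=f^{-7/3}/S_n(f)$, where $S_n$ is the noise spectral density. I assume only that $w$ is nonnegative and has a finite, positive integral over the band. For noise-free data, the best fit maximizes

$$\mathcal O=\int w\cos r\,df,\qquad \partial_\theta\mathcal O=\int w\sin r\;\partial_\theta\Psi\,df,\tag{5}$$

where $r=\Psi_{\rm T}-\Psi$ is the phase residual and $\theta$ is any template parameter.

I call a template *slip free* if $|r|<\pi$ across the band, after a multiple of $2\pi$ is absorbed in $\phi_c$. This restricts the residual left after fitting, not the dephasing at the true parameters. For a fixed noise curve, continuity makes the global best fit slip free once $e_0$ and $\chi$ are small enough.

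I use one standard fact [10]. Suppose every nonzero combination of $n$ functions has at most $n-1$ zeros, counted with multiplicity. Then a continuous function that is $w$-orthogonal to all of them has at least $n$ distinct zeros. By Rolle's theorem, Eq. (4) and the Lemma, this applies to $\{1,f,\partial_{M_{\rm ch}}\Psi\}$. It still applies when $\partial_{\tilde\Lambda}\Psi$ is added and, in the range of (C), when $\partial_\eta\Psi$ is added as well.

Biases are defined as best fit minus true value. The linear approximation [2] replaces (5) by a least-squares fit of the omitted phase. Three fits are of interest:

(i) With $\eta$ unconstrained, the tidal bias is $\Delta_{\rm free}$. This is the estimate of [1], without its Gaussian priors.

(ii) With $\eta$ held at $\eta_{\rm T}$, the bias is $\Delta_{\rm fix}$. The corresponding Fisher error in $\tilde\Lambda$ is $\sigma$.

(iii) With the physical constraint $\eta\le1/4$, the bias is $\Delta\tilde\Lambda$.

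In case (ii), the residual is orthogonal to four functions and so has four zeros. Its second derivative is proportional to

$$H=Y+\tfrac53a\,\Delta\ln M_{\rm ch}+\Theta\,\Delta_{\rm fix},$$

so $H$ has two zeros and $[a,H]$ has one. In case (i), $H$ gains the term $-b\,\Delta\ln\eta$ and has three zeros. Then $[a,H]/[a,b]$ has two zeros, and its derivative $a[a,b,H]/[a,b]^2$ has one. Hence there are points $v_1$ and $v_2$ in the band with

$$\Delta_{\rm fix}=-\frac{[a,Y]}{[a,\Theta]}\bigg|_{v_1},\qquad \Delta_{\rm free}=-\frac{[a,b,Y]}{[a,b,\Theta]}\bigg|_{v_2}.\tag{6}$$

The noise curve enters only through $v_1$ and $v_2$. The extremes of these ratios over the band therefore bound the biases for all detectors. The bounds are sharp, as one sees by concentrating $w$ near a single frequency.

*Results.*—The main result does not use the linear approximation.

**Theorem 1.** *Suppose $e_0$ and $\chi$ are not both zero. Take any noise curve, and any slip-free template with $\eta\le\eta_{\rm T}$ at which $\mathcal O$ is stationary in $t_c$, $\phi_c$ and $M_{\rm ch}$. If $\tilde\Lambda\ge\tilde\Lambda_{\rm T}$, then $\partial\mathcal O/\partial\tilde\Lambda<0$.*

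*Thus every such fit that maximizes $\mathcal O$ in $\tilde\Lambda$, locally or globally, has $\tilde\Lambda<\tilde\Lambda_{\rm T}$. For an equal-mass signal this holds whatever mass ratio is fitted or assumed.*

*Proof.* Suppose $\tilde\Lambda\ge\tilde\Lambda_{\rm T}$. Deform the template into the signal in four steps:

1. Raise $\eta$ to $\eta_{\rm T}$.
2. Lower $\tilde\Lambda$ to $\tilde\Lambda_{\rm T}$.
3. Raise $\epsilon_2$ from 0 to 1.
4. Raise $\epsilon_1$ from 0 to 1.

Fix a value of $Q$ that the signal takes in the band. Every waveform on this path has $a>0$, so its $Q$ decreases with $v$. The Appendix checks that each one takes the chosen value at some $v\in I$, with $v\le0.353$ during step 3.

At fixed $Q$, Eq. (1) gives the rates of change of $5\ln v$ in the four steps:

$$\frac ba-1,\qquad\frac\Theta a,\qquad\frac{Y_{\rm spin}}a,\qquad\frac{Y_{\rm ecc}}a.\tag{7}$$

These are with respect to $\ln\eta$, $-\tilde\Lambda$, $\epsilon_2$ and $\epsilon_1$. By the Lemma, each rate that is not identically zero increases strictly with $v$, and so has a negative derivative with respect to $Q$. Integrating along the path gives

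$$\frac{d}{dQ}\big[\ln v_{\rm T}(Q)-\ln v(Q)\big]<0.\tag{8}$$

The masses cancel from this derivative, because $\ln f=3\ln v-\ln\pi M$. It follows that $dQ_{\rm T}/df>dQ/df$ at any frequency where $Q_{\rm T}=Q$. So $r''=(Q_{\rm T}-Q)/f^2$ can only cross zero upward, and it does so at most once. Hence $r$ has at most three zeros, counted with multiplicity.

Stationarity makes $\sin r$ orthogonal to $1$, $f$ and $\partial_{M_{\rm ch}}\Psi$, so $\sin r$ has at least three distinct zeros. Since $|r|<\pi$, these are zeros of $r$. Thus $r$ has exactly three zeros $f_1<f_2<f_3$, all simple. Because $r''$ changes from negative to positive, the signs of $r$ on the four subintervals are $(-,+,-,+)$.

Now subtract from $\partial_{\tilde\Lambda}\Psi$ the combination of $1$, $f$ and $\partial_{M_{\rm ch}}\Psi$ that agrees with it at $f_1,f_2,f_3$. Call the difference $y$. By Eq. (4), $y''$ is a positive multiple of ${\rm const}-\Theta/a$, which is strictly decreasing. The argument just given shows that $y$ has signs $(+,-,+,-)$ on the same subintervals. Therefore

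$$\frac{\partial\mathcal O}{\partial\tilde\Lambda}=\int w\,y\sin r\,df<0.\qquad\blacksquare$$

The next theorem compares this with the standard formula, and covers unequal masses and errors of either sign.

**Theorem 2.** *Work in the linear approximation, with any noise curve and with $\tilde\Lambda$ unconstrained. Let $g=-\ln4\eta_{\rm T}\ge0$. There is a constant $k>0$, independent of the omitted term, such that*

$$\Delta\tilde\Lambda=\min\{\Delta_{\rm free},\ \Delta_{\rm fix}+kg\}.\tag{9}$$

*Suppose that $-Y$ is early, as it is for eccentricity, or that $\eta_{\rm T}=1/4$ and $Y=\chi s$ with $\chi>0$. Then*

$$\Delta_{\rm fix}<0<\Delta_{\rm free}.\tag{10}$$

*For equal masses, both $Y$ and $-Y$ consequently give $\Delta\tilde\Lambda<0$.*

*Proof.* Holding $\ln(\eta/\eta_{\rm T})$ at a value $x$ replaces $Y$ by $Y-xb$ in fit (ii). The tidal bias is then $\Delta_{\rm fix}+kx$. Applying Eq. (6) to $b$ shows that $k$ is a value of $[a,b]/[a,\Theta]$, so $k>0$.

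The minimized squared residual is a parabola in $x$. Let $x_{\rm free}$ be its minimum. Under the constraint $x\le g$, the best value is $\min\{x_{\rm free},g\}$. Since $k>0$, this gives Eq. (9).

By (B), $[a,Y]>0$. By (C), $[a,b,Y]<0$, because $[a,b,-X]=-[X,a,b]$ and $[a,b,s]=-[a,s,b]$. Equation (6) now gives Eq. (10). Replacing $Y$ by $-Y$ reverses both signs, so one argument of the minimum is always negative when $g=0$. $\blacksquare$

For the equal-mass binary of [1], Eq. (10) implies $x_{\rm free}>0$. The unconstrained fit to an eccentric or prograde signal therefore has $\eta>1/4$, and its tidal bias has the wrong sign for every noise curve.

For slightly unequal masses, Eq. (9) first rises in proportion to $e_0^2$. It turns over when the fit reaches $\eta=1/4$, as in the example of [5]. It then passes through zero at $|\Delta_{\rm fix}|=kg$ and stays negative.

The sign carries over to credible limits. Take $\eta_{\rm T}=1/4$, Gaussian noise and the linear approximation. Allow any prior on $\eta\le1/4$, and use flat priors on the other parameters. At given $\eta$, the posterior of $\tilde\Lambda$ is normal with width $\sigma$ and mean

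$$\tilde\Lambda_{\rm T}+\Delta_{\rm fix}+\sigma\xi+k\ln4\eta.$$

Here $\xi$ is a standard normal variable fixed by the noise and independent of $\eta$. The last term is never positive. Let $\Phi$ be the normal distribution function. An upper limit of credibility $\Phi(z_0)$ is then at most $\tilde\Lambda_{\rm T}+\Delta_{\rm fix}+\sigma(\xi+z_0)$, so

$$\Pr(\text{upper limit}\ge\tilde\Lambda_{\rm T})\le\Phi\!\left(z_0+\Delta_{\rm fix}/\sigma\right).\tag{11}$$

For eccentricity or prograde spin, this is below the nominal level for every mass-ratio prior. It tends to zero as the signal-to-noise ratio grows.

The boundary can also change the size of the bias. Let $\varrho>0$ be the correlation coefficient of $\eta$ and $\tilde\Lambda$. Let $z_\Lambda$ be $\Delta_{\rm free}$ in units of its statistical error, and let $z_\eta$ be the same ratio for $\eta$ when $\tilde\Lambda$ is held fixed. After $t_c$, $\phi_c$ and $M_{\rm ch}$ are projected out, the two remaining normal equations give

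$$-\Delta_{\rm fix}/\sigma=\varrho\,z_\eta-\sqrt{1-\varrho^2}\;z_\Lambda.\tag{12}$$

As a rough illustration, the Advanced LIGO thresholds of [1] correspond to $z_\eta\approx\chi/0.003$ and $z_\Lambda\approx\chi/0.03$. I have not computed $\varrho$. For any value between 0.4 and 0.9, the physical bias would reach the unconstrained error $\sigma/\sqrt{1-\varrho^2}$ by $\chi\approx0.01$, rather than 0.03.

*Conclusions.*—For equal masses, neglected eccentricity and prograde spin make neutron stars appear less deformable in any detector, and this does not depend on linearizing the likelihood. I suggest that (1) linear bias estimates near equal masses should use Eq. (9); (2) errors from spins of opposite signs should not be assumed to cancel across a catalog; and (3) upper limits on $\tilde\Lambda$ from circular nonspinning templates should not be regarded as conservative.

The theorems concern the waveform model of [1] in the stated ranges. They do not cover spinning templates or unknown high-order PN terms, and Theorem 1 does not cover fits that slip by half a cycle. The retrograde-spin result rests on $[a,s,b]>0$, which has a small margin. I make no claim for it when spin terms beyond 3PN order are added.

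*Appendix: Proof of the Lemma.*—Let $a_0$ and $b_0$ be the parts of $a$ and $b$ that come from $\tau$, and let $J=[0.058,0.353]$. Table I lists their coefficients.

**Table I.** Coefficients for $2/9\le\eta\le1/4$. Intervals are rounded outward. Both $\tau$ and $a_0$ have constant term 1.

| Term | $\tau$ | $a_0$ | $b_0$ |
|---|---|---|---|
| $v^2$ | [2.82, 2.90] | [1.69, 1.74] | [−0.518, −0.472] |
| $v^3$ | −12.566 | −5.027 | 7.540 |
| $v^4$ | [4.41, 4.63] | [0.88, 0.93] | [−1.92, −1.81] |
| $v^5$ | [−35.0, −34.8] | 0 | 36.133 |
| $v^6$ | [36.1, 40.8] | [−11.42, −10.49] | [−10.86, −9.95] |
| $v^6\ln4v$ | 16.305 | −3.261 | −19.566 |
| $v^7$ | [−56.6, −55.6] | [22.26, 22.62] | [70.69, 71.26] |

*Point-particle bounds.* Under any polynomial in $D$, the last three rows combine into $v^6(c_1-c_2\ln4v+c_3v)$. The extremes of this bracket occur at an endpoint or at $v=c_2/c_3$. On $I$, the brackets of $\tau$, $a_0$, $Da_0$, $D^2a_0$ and $b_0$ lie in $[8,28]$, $[-6.5,0]$, $[-39,0]$, $[-235,0]$ and $[0,23]$. Hence

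$$\begin{aligned}1.69-5.03v+0.88v^2-6.5v^4&\le(a_0-1)/v^2\le1.74-4.6v,\\3.38-15.09v+3.5v^2-39v^4&\le Da_0/v^2\le3.48-13.5v,\\6.76-45.25v+14v^2-235v^4&\le D^2a_0/v^2\le6.96-39v.\end{aligned}$$

The left sides decrease with $v$, and $v^2(c_1-c_2v)\le4c_1^3/27c_2^2$. This gives

$$\begin{aligned}&\text{on }I:\quad0.94\le a_0\le1.04,\quad-0.5\le Da_0\le0.04,\quad D^2a_0\le0.04;\\&\text{on }J:\quad a_0\ge0.99,\quad Da_0\ge-0.27,\quad D^2a_0\ge-1.4.\end{aligned}\tag{13}$$

Also, $D^2a_0\ge0$ for $v\le0.12$.

Put $B=Db_0$. The same termwise procedure gives

$$\begin{aligned}(B-3b_0)/v^3&\ge0.47/v-1.92v&&\text{on }I,\\(B+3b_0)/v^3&\ge-2.59/v+45.2-13.5v+289v^2&&\text{on }I,\\(DB-3.6B)/v^3&\ge1.51/v-13.6-3.1v+252v^2&&\text{on }I,\\(7B-DB)/v^3&\ge-5.18/v+90.4-23.1v+361v^2-8v^3&&\text{on }J,\\(5b_0-B)/v^3&\ge-1.56/v+15-2v-15v^3&&\text{on }[0.12,0.353].\end{aligned}$$

Each right side is positive on its interval. For the third, use $1.51/v+252v^2>15.7$. Writing $p=b_0/B$ and $q=DB/B$, we obtain

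$$B>0,\ \ |p|\le\tfrac13\ \text{ on }I;\qquad3.6\le q\le7\ \text{ on }J;\qquad p\ge\tfrac15\ \text{ on }[0.12,0.353].\tag{14}$$

Since $b_0$ increases, $b_0\le b_0(0.4)<0.83<a_0$. Direct evaluation gives $1.8\le B(0.353)\le1.9$, so $B\le1.9$ on $J$.

*Tidal terms.* Let $z$ be the fraction of $\Theta$ that comes from its $v^{12}$ term, and let $u=\tilde\Lambda\Theta$. The values and first two $D$ derivatives of $\Theta$, $a-a_0$ and $b-b_0$ (for $Y=0$) are $\Theta\gamma$, $u\alpha$ and $u\beta$, where

$$\gamma=(1,\ 10+2z,\ 100+44z),\quad\alpha=(1+0.4z,\ 10+6.8z,\ 100+101.6z),\quad\beta=\alpha+\gamma.$$

Components are indexed from 0. The minors $\alpha_i\beta_j-\alpha_j\beta_i$ for $ij=01,02,12$ equal $-z(1-z)$ times $0.8$, $17.6$ and $96$.

On $I$ with $\tilde\Lambda\le5000$, we have $u\le5.5$. On $J$ with $\tilde\Lambda\le1000$,

$$z\le0.47,\quad u\le0.275,\quad u\le0.16B,\quad\alpha\le(1.19,13.2,148),\quad\beta\le(2.19,24.2,269).\tag{15}$$

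The bound on $u/B$ holds because $q\le7$ makes $\Theta/B$ increasing.

*Part (A).* Clearly $a\ge a_0>0$. Using (13), (14) and $b_0<a_0$,

$$[a,\Theta]\ge\Theta(9.3-0.2u)>0,\qquad[a,b]\ge0.7B+u(9.3-0.2u)>0.$$

*Part (B).* Let $X=-Y_{\rm ecc}$, and remove the positive factor $\frac{157}{24}e_0^2(v_0/v)^{19/3}$. Then $X$, $(-D-2)X$ and $(D^2-4)X$ are at least $1+3.5v^2-18.3v^3$, $4.3-24.4v^3$ and $36-130v^3$. All three are positive on $I$, so $X$ is early.

The removed factor is below $0.126$, which gives $(1-D/5)X<0.126\times3.7<0.5$. Eccentricity therefore lowers $a$ by less than 0.5, and it raises $Da$.

The spin contribution to $a$ is $\epsilon_2\chi(3.133v^3-0.2\nu v^4+19.69v^6)$, where $\nu=\frac52(1+C_Q)\chi\le2.5$. Like the tidal contribution, it is nonnegative and increasing. Hence $a>0.44$ and $Da\ge-0.5$. For any early $X$, it follows that $[a,-X]\ge X(2a+Da)>0$.

On $J$, we have $Y_{\rm spin}>0$ for $\chi>0$, and

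$$(D-2.9)Y_{\rm spin}\ge\chi v^3(0.78-2.75v+116.2v^2-305.2v^3)>0.$$

The same holds for $s$. When $\epsilon_1=0$,

$$(D-2.9)a\le0.04-2.871+9.76u+0.014<0.$$

Together these give $[a,Y_{\rm spin}]>0$ and $[a,s]>0$.

*Part (C), first determinant.* Removing multiples of $\Theta$ from $a$ and $b$ gives

$$[a,b,\Theta]=[a_0,b_0,\Theta]-0.8z(1-z)u\Theta\,(D-10)(D-12)(a_0-b_0).$$

By (13)–(15), the subtracted term is at most $0.2u\Theta(131+59B)\le7.5\Theta B$. The first term satisfies

$$\begin{aligned}\frac{[a_0,b_0,\Theta]}{\Theta B}&=a_0(\gamma_2-q\gamma_1)-p(\gamma_2Da_0-\gamma_1D^2a_0)+qDa_0-D^2a_0\\&\ge29.7-11.1-2>7.5.\end{aligned}$$

*Second determinant.* Let $W_{ij}=D^ia\,D^jb-D^ja\,D^ib$. Expanding in $u$ gives

$$\begin{aligned}W_{01}&\ge B(a_0-pDa_0)+u\{a_0\beta_1-\beta_0Da_0+B(\alpha_0-p\alpha_1)\}-0.2u^2\ge0.9B+13u,\\W_{02}&\ge B(qa_0-pD^2a_0)+u\{a_0\beta_2-\beta_0D^2a_0+B(q\alpha_0-p\alpha_2)\}-4.4u^2\ge3B+109u,\\W_{12}&\ge B(qDa_0-D^2a_0)+u\{\beta_2Da_0-\beta_1D^2a_0+B(q\alpha_1-\alpha_2)\}-24u^2\ge-2B-295u.\end{aligned}$$

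For early $X$, it follows that

$$[X,a,b]=XW_{12}-DX\,W_{02}+D^2X\,W_{01}\ge X(7.6B-25u)>0.$$

*Third determinant.* Put $S=Ds>0$, $p_s=s/S$ and $q_s=DS/S$. On $J$, $DS>0$, and the following are positive:

$$\begin{aligned}S-3s&\ge v^5(110.6-295.4v),\\s-0.28S&\ge v^3(1.25-22.2v^2+66.9v^3),\\3.3S-DS&\ge v^3(7.05-471v^2+1594v^3).\end{aligned}$$

So $0.28\le p_s\le1/3$ and $0<q_s\le3.3$. For any functions $h_1$ and $h_2$,

$$[h_1,s,h_2]/S=(h_1-p_sDh_1)(D^2h_2-q_sDh_2)+(D^2h_1-q_sDh_1)(p_sDh_2-h_2).\tag{16}$$

For $(h_1,h_2)=(a_0,b_0)$, the first product is at least $0.29B$. The second is $B(D^2a_0-q_sDa_0)(p_s-p)$, and its middle factor lies in $[-1.54,0.94]$. There are three cases:

- If $p_s\le p$, the product is at least $-0.94\times0.054B$.
- If $p_s>p$ and $v\ge0.12$, it is at least $-1.54\times0.134B$, by (14).
- If $p_s>p$ and $v\le0.12$, then $D^2a_0\ge0$, and it is at least $-0.132\times\frac23B$.

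Thus $[a_0,s,b_0]\ge0.08SB$.

By (15) and (16), the two terms of $[a,s,b]/S$ that are linear in $u$ are at least $(0.97\times120-1.54\times6.1)u>106u$ and $-1.9(3.4\times7+148\times0.054)u>-61u$. The quadratic term is $0.8z(1-z)(120p_s-22+q_s)u^2\ge0$. Therefore $[a,s,b]>0$. $\blacksquare$

*Range of $v$ in Theorem 1.* Table I gives $G<0.61$ at $v=0.4$ for every waveform on the path, so $Q(0.4)<28$. The signal has $G>0.41$ at $v=0.352$, so $Q_{\rm T}>31$ throughout the band.

In steps 1–3, $G(0.058)>1$ and $\eta\le\eta_{\rm T}$, while $G_{\rm T}(0.06)<1.01$. Since $(0.06/0.058)^5>1.18$, we have $Q(0.058)>Q_{\rm T}(0.06)$. The same holds in step 4, where $Q\ge Q_{\rm T}$ at equal $v$. Every in-band value of $Q_{\rm T}$ is thus attained in $I$.

Finally, consider the waveform at the end of step 3. Its $Q(0.352)$ exceeds $Q_{\rm T}(0.352)$ by less than $10^{-3}$, and its $Q$ falls by more than 0.5 between $v=0.352$ and $v=0.353$. Earlier waveforms in that step have smaller $Q$ at equal $v$. Hence $v\le0.353$ throughout step 3.
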